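\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\scal}{\mathsf{s}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\detp}{{\det}'}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Analytic torsion for twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Penrose transform preserves Quillen metrics up to the integral of a universal curvature polynomial. On every closed anti-self-dual four-manifold, this identifies the determinant of the conformal Laplacian coupled to an instanton with a holomorphic torsion of the twistor space. It also expresses the BCOV torsion of the twistor space by the determinant of the Paneitz operator and Cheeger's half-torsion. On quaternionic K\"ahler manifolds, it identifies the quaternionic torsion of K\"ohler-Weingart with holomorphic torsion. We give applications to Ricci-flat $K3$ surfaces and to instantons on $S^{4}$.
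\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Y14}, Yoshikawa computed the BCOV invariants of Borcea-Voisin threefolds. These invariants are built from the torsion of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV},
$$
T_{\rm BCOV}(X)=\prod_{p}\tau(X,\Omega_{X}^{p})^{(-1)^{p}p},
$$
where $\tau$ is the holomorphic torsion of Ray-Singer \cite{RS}. The orbifold part of his computation rests on a spectral identity, found for free involutions by Harvey-Moore \cite{HM}. Let $S$ be a Ricci-flat $K3$ surface with an anti-symplectic involution and let $T$ be an elliptic curve. Apart from a factor coming from $T$, the BCOV torsion of $(S\times T)/{\bf Z}_{2}$ is a power of $\det\Delta^{-}/\detp\Delta^{+}$, where $\Delta^{\pm}$ is the Laplacian on even and odd functions on $S$. Thus a holomorphic torsion of a complex threefold computes determinants of scalar Laplacians in real dimension four.

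This identity needs an involution and sees only a ratio of determinants. On a Riemann surface, the determinant of the Laplacian is itself a holomorphic torsion, and this is what makes it accessible to algebraic geometry \cite{Q}. On a Ricci-flat $K3$ surface, by contrast, every $\tau(S,\Omega^{p}_{S})$ equals $1$. The later theory of BCOV invariants \cite{EFM}, \cite{FZ} therefore says nothing about the determinant of $S$. In the present paper, we show that the determinant itself is a holomorphic torsion of a threefold, namely the twistor space. Neither an involution nor a K\"ahler structure is needed.

Let $(M,g)$ be a closed oriented four-manifold which is \emph{anti-self-dual}, i.e., $W^{+}=0$. Its twistor space $\pi\colon Z\to M$ is a complex threefold fibred by rational curves \cite{AHS}. We equip $Z$ with the Hermitian metric which is $\pi^{*}g$ horizontally and the unit round metric on the fibres. The vertical tangent bundle is a holomorphic Hermitian line bundle $\cO(2)$. An \emph{instanton} is a Hermitian vector bundle $E$ on $M$ with an anti-self-dual unitary connection. Then $E(k):=\pi^{*}E\otimes\cO(k)$ is holomorphic. Writing $\scal$ for the scalar curvature, we consider the conformal Laplacian
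$$
L_{E}=\nabla^{*}\nabla+\scal/6.
$$
A \emph{curvature polynomial} is an invariant polynomial in the curvatures of $M$ and $E$ and their covariant derivatives.

\begin{theorem}\label{thm:scalar}
There is a curvature polynomial $\cP$, depending only on the rank of $E$, such that for every closed anti-self-dual four-manifold $M$ and every instanton $E$ with $\ker L_{E}=0$,
$$
\tau(Z,E(-2))=(\det|L_{E}|)^{2}\,\exp\int_{M}\cP\,dv.
$$
If $\ker L_{E}\neq0$, the formula holds with $\detp$ in place of $\det$ and with the left hand side replaced by the squared Quillen norm of the element of $\det H^{\bullet}(Z,E(-2))$ given by the isomorphisms $H^{1}\cong\ker L_{E}\cong{\rm coker}\,L_{E}\cong H^{2}$.
\end{theorem}

Our second result computes the BCOV torsion of $Z$. Let
$$
P=\Delta^{2}+d^{*}(\tfrac{2}{3}\scal-2\,{\rm Ric})d,
\qquad
\tau_{1/2}(M)=\frac{\detp(\frac12d^{*}d|_{A^{1}(M)})}{\detp(d^{*}d|_{A^{0}(M)})}
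$$
be the Paneitz operator and Cheeger's half-torsion. Together with $\det L_{E}$, the numbers $\detp|P|$ and $\tau_{1/2}$ are the basic functional determinants of conformal geometry in dimension four (cf. \cite{BO}, \cite{Br}).

\begin{theorem}\label{thm:BCOV}
There is a curvature polynomial $\cP'$ such that for every closed anti-self-dual four-manifold $M$,
$$
T_{\rm BCOV}(Z)=\mathcal R\cdot\left(\frac{\detp|P|}{\tau_{1/2}(M)}\right)^{2}\exp\int_{M}\cP'\,dv.
$$
Here $\mathcal R$ is the ratio of the $L^{2}$-metrics defined by harmonic forms on $M$ and on $Z$, given in \eqref{eq:reg}.
\end{theorem}

Theorem~\ref{thm:scalar} is a special case of a result for all weights and all quaternionic dimensions. The Penrose transform identifies $H^{\bullet}(Z,E(k))$ with the cohomology of an elliptic complex $\cB_{k}(E)$ on $M$ \cite{Hi}, \cite{Sa86}, \cite{Ba}. We construct this complex in Section~\ref{sect:4}. For $k\geq0$ it is Salamon's complex, and for $\dim M=4$, $k=-1$ it is the Dirac operator.

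\begin{theorem}\label{thm:general}
Fix $n\geq1$, $k\in{\bf Z}$, the rank of $E$, and invariant Hermitian metrics on the representations defining $\cB_{k}$. There is a curvature polynomial $\cP_{k}$ with the following property. Let $M^{4n}$ be closed, anti-self-dual if $n=1$ and quaternionic K\"ahler or hyperk\"ahler if $n\geq2$. If $k$ is odd, assume that its structure group lifts to ${\rm Sp}(1)\times{\rm Sp}(n)$. Then for every instanton $E$ on $M$, the Quillen metrics satisfy
$$
\|\cdot\|^{2}_{Q,\,\det H^{\bullet}(Z,E(k))}
=
\|\cdot\|^{2}_{Q,\,\det H^{\bullet}(\cB_{k}(E))}\cdot\exp\int_{M}\cP_{k}\,dv
$$
under the Penrose transform.
\end{theorem}

For Einstein four-manifolds, the integral depends only on $\scal$, the volume and characteristic numbers (Proposition~\ref{prop:Einstein}). This gives the following.

\begin{corollary}\label{cor:appl}
{\rm (1)} There is a constant $C>0$ such that every Ricci-flat $K3$ surface of volume one satisfies
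$$
\detp\Delta=C\,\tau(Z,\cO(-2))^{1/2}.
$$
{\rm (2)} Let $E$ be an instanton of rank $r$ and charge $c$ on the unit sphere $S^{4}$, and let $\widetilde{\rm ch}$ be the Bott-Chern class of its ADHM monad. Then
$$
2\log\det L_{E}=\int_{{\bf P}^{3}}{\rm Td}({\bf P}^{3})\,{\rm ch}(\cO(-2))\,\widetilde{\rm ch}+C_{r,c},
$$
where $C_{r,c}$ depends only on $r$ and $c$.
\end{corollary}

We do not evaluate the universal constants. The terms of $\int\cP_{k}$ which are not scale invariant are given by a heat coefficient of $Z$, see \eqref{eq:anomaly}. For the scale invariant term we prove only existence and universality. In dimension four it involves five numbers for each $k$ and each rank (Section~\ref{sect:6}).

The torsion of Salamon's complex was introduced by Leung-Yi \cite{LY} and K\"ohler-Weingart \cite{KW}. The latter computed it on symmetric spaces and stated their intention to relate it to the holomorphic torsion of $Z$. We know of no published comparison. Theorem~\ref{thm:general} with $k\geq0$ gives one in the non-equivariant case. At the level of cohomology, the link between $\cO(-2)$ and $L_{E}$ is due to Hitchin \cite{Hi}, and the link between $\Omega^{1}_{Z}$ and a fourth order operator is due to Eastwood-Singer \cite{ES}. In physics, Costello \cite{Co} relates Kodaira-Spencer theory on twistor space to a scalar field with kinetic operator $\Delta^{2}$, and Bittleston-Sharma-Skinner \cite{BSS} write one-loop partition functions on twistor space as holomorphic torsions. Theorem~\ref{thm:BCOV} was suggested by these works. Formulae for instanton determinants on $S^{4}$ in terms of ADHM data were derived by a different method in \cite{BL}, \cite{CGOT}, \cite{Ja}.

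The proofs use an adiabatic limit, as in Berthomieu-Bismut \cite{BB} and Dai-Melrose \cite{DM}. Their theorems do not apply here: $\pi$ is not holomorphic, $Z$ is rarely K\"ahler, and the operators on $M$ can have order greater than one. We avoid an analysis of the small eigenvalues of $Z$ by passing to the mapping cone of the Penrose transform. The cone has a contraction which is differential along $M$. After a spectral truncation, this gives a spectral gap which is uniform in the adiabatic limit, and the gap forces the torsion of the cone to have a local asymptotic expansion. The variation formula for Quillen metrics then shows that the expansion is exact.

The plan is as follows. In Section~\ref{sect:1}, we state a general comparison theorem for natural elliptic complexes. In Section~\ref{sect:2}, we establish the asymptotic expansions needed for its proof, which is given in Section~\ref{sect:3}. In Section~\ref{sect:4}, we prove Theorems~\ref{thm:general} and \ref{thm:scalar}. In Section~\ref{sect:5}, we prove Theorem~\ref{thm:BCOV}. In Section~\ref{sect:6}, we treat Einstein four-manifolds and prove Corollary~\ref{cor:appl}.

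\section{Quillen metrics for natural elliptic complexes}\label{sect:1}

\subsection{Analytic torsion}\label{sect:1.1}
Let $(C,d)$ be a complex of differential operators between Hermitian bundles on a closed Riemannian manifold. Suppose that $d_{q}\colon C^{q}\to C^{q+1}$ has order $r_{q}\geq1$ and that the symbol sequence is exact. Let $r$ be the least common multiple of the $r_{q}$, put $c_{q}=r/r_{q}$, and define
$$
\Delta_{q}=(d_{q-1}d_{q-1}^{*})^{c_{q-1}}+(d_{q}^{*}d_{q})^{c_{q}}.
$$
Then $\Delta$ is elliptic of order $2r$ and commutes with $d$. If $\xi_{q}$ is the zeta function of the non-zero eigenvalues of $d_{q}^{*}d_{q}$, that of $\Delta_{q}$ is $\xi_{q}(c_{q}s)+\xi_{q-1}(c_{q-1}s)$. By induction, $\xi_{q}$ is regular at $s=0$. Set $\detp(d_{q}^{*}d_{q})=e^{-\xi_{q}'(0)}$ and
$$
\tau(C)=\prod_{q}\detp(d_{q}^{*}d_{q})^{(-1)^{q+1}},
\qquad
\lambda(C)=\bigotimes_{q}(\det H^{q}(C))^{(-1)^{q}}.
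$$
The Quillen metric on $\lambda(C)$ is $\|\cdot\|_{Q}^{2}=\tau(C)\|\cdot\|_{L^{2}}^{2}$. When all $c_{q}$ equal $1$, we have $\tau(C)=\prod_{q}(\detp\Delta_{q})^{(-1)^{q}q}$, which is the convention of \cite{Y14}. We use the same definitions for finite-dimensional Hermitian complexes. For these, $\|\cdot\|_{Q}$ is the metric induced by the canonical isomorphism $\lambda(C)\cong\bigotimes_{q}(\det C^{q})^{(-1)^{q}}$.

A \emph{twisted sum} of complexes $C_{1},\dots,C_{l}$ is the space $C=\bigoplus_{a}C_{a}$ with a differential $d=d_{0}+f$, where $d_{0}$ is the direct sum of the given differentials and $f$ is strictly triangular: $f(C_{a})\subset\bigoplus_{b<a}C_{b}$. If $(C,d)$ is acyclic, the spectral sequence of the filtration gives an element
$$
\sigma\in\lambda(C_{1})\otimes\dots\otimes\lambda(C_{l}),
$$
well defined up to sign. It is preserved by filtered chain maps inducing the identity on every $H^{\bullet}(C_{a})$. For an orthogonal sum of finite-dimensional complexes, the multiplicativity of torsion \cite{Mi}, \cite{KM} reads
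\begin{equation}\label{eq:Milnor}
\|\sigma\|_{Q}^{2}=\tau(C,d).
\end{equation}

\subsection{Natural operators}\label{sect:1.2}
Fix a compact Lie group $G$ acting orthogonally on ${\bf R}^{m}$ and isometrically on a closed Riemannian manifold $F$. A \emph{geometry} consists of an $m$-manifold $M$, a principal $G$-bundle $\mathcal F\to M$ with a connection, and an isomorphism $TM\cong\mathcal F\times_{G}{\bf R}^{m}$ under which the connection induces the Levi-Civita connection of the resulting metric $g$. We fix a non-empty class $\mathfrak G$ of geometries with $M$ closed.

Let $\mathsf R$ be the curvature of $\mathcal F$, and give $\nabla^{i}\mathsf R$ the weight $i+2$. A \emph{curvature polynomial of weight $j$} with values in a $G$-module is an equivariant polynomial in the $\nabla^{i}\mathsf R$, homogeneous of weight $j$. We regard it as a function on the set of jets occurring in $\mathfrak G$. Curvature polynomials never depend on the member of $\mathfrak G$. Constants in estimates may depend on it.

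Put $Z=\mathcal F\times_{G}F$, with the metrics $g_{\e}=\e^{-2}g\oplus g_{F}$ for $0<\e\leq1$. An equivariant Hermitian bundle $V$ on $F$ gives a bundle on $Z$. Its sections are the sections on $M$ of $\mathcal F\times_{G}C^{\infty}(F,V)$, and we write $\nabla$ for the connection on the latter. We also allow bundles on $M$, obtained by replacing $F$ with a point, and direct sums of section spaces of the two kinds. A \emph{fibre operator} is a pseudodifferential operator on $F$, or an operator with smooth kernel when the source or the target is a point. The $L^{2}$-norm is always that of $g_{1}$.

\begin{definition}
A \emph{natural operator of weight $j$} is a sum $\sum_{i\leq j}a_{i}\nabla^{i}$, where $a_{i}$ is a curvature polynomial of weight $j-i$ with values in fibre operators. A \emph{natural operator} is a finite sum $T=\sum_{j}T_{j}$ with $T_{j}$ of weight $j$. We put $T_{\e}=\sum_{j}\e^{j}T_{j}$.
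\end{definition}

Natural operators are stable under composition and adjoints, and $T\mapsto T_{\e}$ respects both. All our bundles carry an invariant orthogonal ${\bf Z}$-grading, with number operator $N$. We call $T$ \emph{graded} if each $T_{j}$ raises $N$ by $j$. In this case $T_{\e}=\e^{N}T\e^{-N}$.

\begin{definition}
A complex $(C,d)$ of graded natural operators is \emph{admissible} in either of the following cases.
\begin{itemize}
\item[(Z)] It consists of first order differential operators on $Z$, and the principal symbol of $d_{\e}d_{\e}^{*}+d_{\e}^{*}d_{\e}$ is a fixed positive multiple of $|\xi|^{2}_{g_{\e}}$.
\item[(M)] It is an elliptic complex on $M$ as in Section~\ref{sect:1.1}, $N$ is constant on each $C^{q}$, and $d_{q}$ has weight $r_{q}$.
\end{itemize}
We write $\Delta_{\e}$ for the Laplacian of $(C,d_{\e})$.
\end{definition}

\begin{theorem}\label{thm:comparison}
Let $(C,d)$ be a twisted sum of admissible complexes $C_{1},\dots,C_{l}$, where $d$ is a graded natural operator. Suppose that there is a graded natural operator $\Gamma$ with $d\Gamma+\Gamma d=1$. Then there is a finite sum $\cP$ of real curvature polynomials such that for every geometry in $\mathfrak G$,
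$$
\log\|\sigma\|_{Q}^{2}=\int_{M}\cP\,dv.
$$
\end{theorem}

\subsection{The perturbation lemma}
We need the classical homological perturbation lemma, including the part which holds without side conditions.

\begin{lemma}\label{lem:HPL}
Let $i\colon(B,b_{0})\to(C,d_{0})$ and $p\colon(C,d_{0})\to(B,b_{0})$ be chain maps, and let $d_{0}\kappa+\kappa d_{0}=1-ip$. Let $d=d_{0}+f$ be another differential on $C$ such that $\kappa f$ is nilpotent. Put
$$
T=f(1+\kappa f)^{-1},\quad b=b_{0}+pTi,\quad I=(1-\kappa T)i,\quad J=p(1-T\kappa).
$$
{\rm (1)} One has $b^{2}=0$, $dI=Ib$ and $Jd=bJ$.
\newline
{\rm (2)} If $pi=1$ and $\kappa i$, $p\kappa$, $\kappa^{2}$ vanish, then $JI=1$ and $1-IJ=d\kappa'+\kappa'd$, where $\kappa'=\kappa-\kappa T\kappa$.
\end{lemma}

\begin{proof}
Multiplying $d_{0}T+Td_{0}+TipT$ by $1+f\kappa$ on the left and by $1+\kappa f$ on the right gives $d_{0}f+fd_{0}+f^{2}=0$. Hence $d_{0}T+Td_{0}+TipT=0$. All assertions follow by expanding and using this identity together with $f(1-\kappa T)=(1-T\kappa)f=T$.
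\end{proof}

\section{Asymptotic expansions in the adiabatic limit}\label{sect:2}

This section adapts the usual semiclassical calculus so as to keep track of curvature polynomials. Operators are families indexed by $\e$ and defined for every geometry in $\mathfrak G$. We often omit $\e$. The letter $\Delta$ denotes the Laplacian $\Delta_{\e}$ of an admissible complex.

\subsection{An algebra of smoothing operators}
The metrics $g_{\e}$ and $\e^{-2}g$ have uniformly bounded geometry. Let $H^{s}_{\e}$ be their Sobolev spaces, normalized so that $H^{0}_{\e}=L^{2}$. By uniform ellipticity, the norm of $H_{\e}^{s}$ is uniformly equivalent to $\|(1+\Delta_{\e})^{s/2r}\cdot\|$. A family is \emph{tame} if, for some $k$, it is uniformly bounded $H_{\e}^{s+k}\to H_{\e}^{s}$ for each $s$. It is \emph{uniformly smoothing} if it is uniformly bounded $H_{\e}^{-s}\to H_{\e}^{s}$ for each $s$. Natural operators and bounded functions of $\Delta$ are tame.

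Let $\mathcal K$ be the Fr\'echet space of fibre operators with smooth kernel. Let $k$ be a curvature polynomial with values in the Schwartz functions ${\bf R}^{m}\to\mathcal K$. We define $\Op(k)$ as the operator whose kernel is
$$
\e^{-m}\rho(x,y)\,k_{y}(v),\qquad x=\exp_{y}(\e v).
$$
Here $\rho$ is a cut-off function near the diagonal of $M\times M$, and the fibres at $x$ and $y$ are identified by parallel transport. By Schur's test, $\Op(k)$ is uniformly smoothing.

\begin{definition}
(1) A uniformly smoothing family $K$ belongs to $\cS$ if there are $k_{j}$ of weight $j$ such that $K\sim\sum_{j\geq0}\e^{j}\Op(k_{j})$ in the $L^{2}$-operator norm as $\e\to0$.
\newline
(2) A function of $\e$ and of the geometry is \emph{local} if it has an asymptotic expansion $\sum_{j\geq0}\e^{j-m}\int_{M}a_{j}\,dv$, where $a_{j}$ is a scalar curvature polynomial of weight $j$.
\end{definition}

By interpolation, the expansion in (1) also holds in the norm $H_{\e}^{-s}\to H_{\e}^{s}$ for every $s$.

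\begin{lemma}\label{lem:algebra}
The class $\cS$ is a $*$-algebra, stable under multiplication by natural operators, and $\Tr K$ is local for $K\in\cS$. More precisely, if $T$ is natural or belongs to $\cS$, then
$$
T\Op(k)\sim\sum_{i\geq0}\e^{i}\Op(T^{(i)}k),
$$
where $T^{(i)}$ is continuous and raises the weight by $i$. Each remainder is controlled by finitely many seminorms of $k$. The map $T^{(0)}$ is the translation invariant operator on ${\bf R}^{m}\times F$ obtained by setting the curvature equal to zero.
\end{lemma}

\begin{proof}
Use normal coordinates and the radial gauge at $y$. The Taylor coefficients of degree $i$ of the orthonormal frame, of the connection form, and of a curvature polynomial of weight $j$ are curvature polynomials of weights $i$, $i+1$, and $i+j$ respectively \cite{ABP}. Substitute $x=\exp_{y}(\e v)$. A natural operator $T_{\e}$ becomes a differential operator in $v$ whose Taylor coefficient of $\e^{i}$ is polynomial in $v$ and has weight $i$. The remainders grow polynomially in $v$. Since the Lie algebra of $G$ and the fibre operators act continuously on $\mathcal K$, Schur's test gives the expansion of $T\Op(k)$.

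For $\Op(k')\Op(k)$, write the intermediate point as $x'=\exp_{y}(\e w)$. Consider the vector $\e^{-1}\exp_{x'}^{-1}x$, the holonomy of the triangle $yx'x$, the volume density, and the curvature jets at $x'$. They are smooth in $(\e,v,w)$. Their Taylor coefficients of $\e^{i}$ are polynomial in $(v,w)$ and add $i$ to the weight, and the remainders grow polynomially. The first vector equals $v-w$ at $\e=0$, and its length is comparable to $|v-w|$. As $G$ acts smoothly on $\mathcal K$ and the cut-offs contribute $O(\e^{\infty})$, Taylor's formula under the integral in $w$ gives the expansion. Moving the base point from $x$ to $y$ in the same way gives the expansion of $\Op(k)^{*}$.

Finally, $\Tr\Op(k)=\e^{-m}\int_{M}\Tr k_{y}(0)\,dv$. For large $s$, the trace norm of a remainder is at most $C\e^{-m}$ times its norm $H_{\e}^{-s}\to H_{\e}^{s}$. Hence traces are local.
\end{proof}

\begin{lemma}\label{lem:resolvent}
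{\rm (1)} Let $T=1+B$ or $T=\Delta+B$ with $B=B^{*}\in\cS$. If $T_{\e}\geq c>0$ for all $\e$, where $c$ may depend on the geometry, then $T^{-1}\cS\subset\cS$.
\newline
{\rm (2)} If $\psi$ is a Schwartz function on ${\bf R}$, then $\psi(\Delta)\cS\subset\cS$.
\end{lemma}

\begin{proof}
Take $z=0$ in case (1). Take $T=\Delta$ and $z\notin{\bf R}$ in case (2). The Fourier transform in $v$ turns $T^{(0)}$ into multiplication by a fibre operator $t(\xi)$. For $u\in C_{c}^{\infty}({\bf R}^{m}\times F,V)$, put $u_{\e}(\exp_{y}\e v)=u(v)$. Then $\e^{-m}\langle T_{\e}u_{\e},u_{\e}\rangle\to\langle T^{(0)}u,u\rangle$. Hence $t(\xi)$ is self-adjoint, and $t(\xi)\geq c$ in case (1).

Modulo a smoothing operator which is Schwartz in $\xi$, the operator $t(\xi)$ is the identity, or a matrix polynomial in $\xi$, or a fixed elliptic operator on $F$ plus lower order terms polynomial in $\xi$. Therefore $(t(\xi)-z)^{-1}$ and its $\xi$-derivatives are bounded on each Sobolev space of $F$ by polynomials in $|\xi|$. In case (2) the bounds are also polynomial in $|z|$ and $|\Im z|^{-1}$. So $T^{(0)}-z$ is invertible on $\mathcal K$-valued Schwartz functions.

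Given $K\sim\sum\e^{j}\Op(k_{j})$, define $x_{j}(z)$ of weight $j$ recursively by
$$
(T^{(0)}-z)x_{j}=k_{j}-\sum_{i=1}^{j}T^{(i)}x_{j-i}.
$$
By Lemma~\ref{lem:algebra}, $(T-z)\sum_{j<\ell}\e^{j}\Op(x_{j})=K+O(\e^{\ell})$. Hence
$$
(T-z)^{-1}K=\sum_{j<\ell}\e^{j}\Op(x_{j}(z))+O(\e^{\ell}).
$$
In case (1), $T^{-1}$ is tame by regularity, so $T^{-1}K$ is uniformly smoothing and belongs to $\cS$. In case (2), all constants are polynomial in $|z|$ and $|\Im z|^{-1}$. We may thus integrate against $\bar\partial\widetilde\psi$, where $\widetilde\psi$ is a rapidly decreasing almost analytic extension of $\psi$. The Helffer-Sj\"ostrand formula \cite{DS} gives the result.
\end{proof}

\subsection{The heat operator}

\begin{lemma}\label{lem:heat}
One has $e^{-t\Delta}\in\cS$ for $t>0$, and the following function is local:
$$
U(\e)=\left.\frac{d}{ds}\right|_{s=0}\frac{1}{\Gamma(s)}\int_{0}^{1}t^{s-1}\Tr e^{-t\Delta_{\e}}\,dt.
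$$
\end{lemma}

\begin{proof}
In case (M) we have $\Delta_{\e}=\e^{2r}\Delta_{1}$. Both assertions are then the classical small time expansion of the heat kernel of an elliptic operator \cite[Chap.~1]{Gi}, written in normal coordinates.

Consider case (Z). In the coordinates $v$ defined by a frame $p\in\mathcal F$ over $y$, the coefficients of $\Delta_{\e}$ are smooth functions of $p$, of $\e\in[0,1]$, of $\e v$, and of the point of $F$. Replace $\e v$ by $\beta(\e v)$, where $\beta\colon{\bf R}^{m}\to{\bf R}^{m}$ has compact support and small image, and is the identity near $0$. We obtain a family $\Delta_{p,\e}$ of Laplace type operators on ${\bf R}^{m}\times F$. It is uniformly elliptic, its coefficients are bounded with all space derivatives, and their derivatives in $(p,\e)$ grow polynomially in $v$.

Construct the heat kernel of $\Delta_{p,\e}$ as a parametrix plus a Volterra series \cite[Chap.~2]{BGV}. The series may be differentiated termwise in $(p,\e)$, because its Gaussian bounds absorb polynomial factors. Hence the kernel between $(v,\cdot)$ and $(0,\cdot)$ is a smooth function of $(p,\e)\in\mathcal F\times[0,1]$ with values in $\mathcal K$-valued Schwartz functions of $v$. Its small time expansion on the diagonal may be differentiated in $\e$. The $j$-th $\e$-derivative of $\Delta_{p,\e}$ at $\e=0$ is a curvature polynomial of weight $j$. By Duhamel's formula, so is the $j$-th derivative of its heat kernel.

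The operators $\Delta_{\e}$ and $\Delta_{p,\e}$ agree for $|v|<\delta/\e$, with some $\delta>0$. By the Gaussian bounds, for bounded $t$ their heat kernels based at $v=0$ differ by $O(e^{-c/t\e^{2}})$ for $|v|<\delta/2\e$, and both have this size elsewhere. Taylor's formula in $\e$ now gives both assertions.
\end{proof}

Fix a smooth function $w\colon[0,\infty)\to(0,\infty)$ with $w(\nu)=1$ for $\nu\leq1$ and $w(\nu)=1/\nu$ for $\nu\geq2$.

\begin{proposition}\label{prop:local}
{\rm (1)} If $\psi$ is smooth on $[0,\infty)$ and $e^{\nu/2}\psi(\nu)$ is rapidly decreasing with all derivatives, then $\psi(\Delta)\in\cS$.
\newline
{\rm (2)} The function $\log\detp\Delta_{\e}-\sum_{\nu}\log(\nu w(\nu))$ is local, where $\nu$ runs over the non-zero eigenvalues of $\Delta_{\e}$.
\newline
{\rm (3)} If $K=K^{*}\in\cS$ and $1+K_{\e}\geq c>0$, then $\log\det(1+K)$ is local.
\end{proposition}

\begin{proof}
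(1) Write $\psi(\Delta)=(e^{\nu/2}\psi)(\Delta)\,e^{-\Delta/2}$ and use Lemmas~\ref{lem:resolvent} and \ref{lem:heat}.

(2) Put $\psi(\nu)=-\int_{1}^{\infty}e^{-t\nu}\,dt/t-\log(\nu w(\nu))$. This function extends smoothly to $\nu=0$, where its value is Euler's constant, and it satisfies the hypothesis of (1). Splitting the Mellin transform at $t=1$ shows that the function in (2) equals $-U(\e)+\Tr\psi(\Delta_{\e})$.

(3) We have $\log\det(1+K)=\int_{0}^{1}\Tr[(1+tK)^{-1}K]\,dt$. Since $1+tK\geq\min(c,1)$, the proof of Lemma~\ref{lem:resolvent}\,(1) is uniform in $t\in[0,1]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:comparison}}\label{sect:3}

Let $\Phi(\e)$ be $\log\|\sigma\|_{Q}^{2}$ for the twisted sum $(C,d_{\e})$. In Steps 1--3 we prove that $\Phi$ is local. There we omit $\e$, and $\Delta$ is the direct sum of the Laplacians of the $C_{a}$. For an interval $\mathcal I$, let $C^{\mathcal I}$ be the corresponding spectral subspace of $\Delta$.

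\emph{(Step 1) We move $f$ to the bottom of the spectrum.}
Choose a smooth real function $\chi$ supported in $[0,1)$ and equal to $1$ near $0$. We also write $\chi$ for $\chi(\Delta)$. On each $C_{a}^{q+1}$, put
$$
\kappa=d_{q}^{*}(d_{q}d_{q}^{*})^{c_{q}-1}\,\frac{1-\chi^{2}}{\nu}(\Delta),
$$
where $d_{q}$ is the differential of $C_{a}$ in degree $q$. Then $\kappa$ is tame and $d_{0}\kappa+\kappa d_{0}=1-\chi^{2}$. Choose a smooth $\chi_{0}\geq0$ with $\chi_{0}(0)>0$, supported where $\chi=1$. Since $(1-\chi^{2})/\nu=(1-\chi^{2})/(\nu+\chi_{0})$, Lemma~\ref{lem:resolvent}\,(1) and Proposition~\ref{prop:local}\,(1) give $\kappa\cS\subset\cS$.

Apply Lemma~\ref{lem:HPL}\,(1) with $B=C$ and $i=p=\chi$. We get a new twisted sum
$$
b=d_{0}+f',\qquad f'=\chi f(1+\kappa f)^{-1}\chi,
$$
and tame chain maps $I\colon(C,b)\to(C,d)$ and $J\colon(C,d)\to(C,b)$. Each of $I$, $J$ is $\chi$ plus a strictly triangular operator. Since $(1+\kappa f)^{-1}$ is a finite sum, we have $f'\in\cS$. As $\chi$ induces the identity on $H^{\bullet}(C_{a})$, the element $\sigma$ is the same for $b$ and for $d$.

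The operator
$$
Y=JI+b\kappa+\kappa b=b(\kappa+J\Gamma I)+(\kappa+J\Gamma I)b
$$
commutes with $b$. By the first expression, $Y-1$ is strictly triangular. Hence $Y^{-1}$ is tame, and $Y^{-1}(\kappa+J\Gamma I)$ is a tame contraction of $(C,b)$. The orthogonal projection onto $C^{[0,1]}$ commutes with $b$ and is uniformly smoothing. Compressing by this projection, we obtain a contraction $\Gamma'$ of $(C^{[0,1]},b)$ which is bounded in $L^{2}$ uniformly in $\e$. For $u\in C^{[0,1]}$,
\begin{equation}\label{eq:gap}
\|u\|^{2}=\langle\Gamma'u,b^{*}u\rangle+\langle\Gamma'bu,u\rangle
\leq\|\Gamma'\|\,\|u\|\,(\|b^{*}u\|+\|bu\|).
\end{equation}

\emph{(Step 2) We flatten the top of the spectrum.}
On $C_{a}^{q}$ put $d_{q}'=d_{q}\,w(\Delta)^{1/2c_{q}}$. This is a differential with the same harmonic spaces as before. The non-zero eigenvalues of $d_{q}'^{*}d_{q}'$ are $(\nu w(\nu))^{1/c_{q}}$, where $\nu$ runs over the eigenvalues of $\Delta_{q}$ on the image of $d_{q}^{*}$. They equal $1$ for $\nu\geq2$. Put
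$$
x_{q}=\log\detp(d_{q}^{*}d_{q})-\log\detp(d_{q}'^{*}d_{q}'|_{C^{[0,2]}}).
$$
Then $c_{q}x_{q}+c_{q-1}x_{q-1}$ is the function of Proposition~\ref{prop:local}\,(2) for $\Delta_{q}$. By induction on $q$, each $x_{q}$ is local. Thus
\begin{equation}\label{eq:UV}
\log\tau(C_{a})-\log\tau(C_{a}^{[0,2]},d')\quad\text{is local.}
\end{equation}

\emph{(Step 3) We use the gap.}
Let $d'$ be the direct sum of the differentials of Step 2 and put $b'=d'+f'$. It preserves the orthogonal splitting $C^{[0,1]}\oplus C^{(1,\infty)}$. On the first summand it equals $b$, and on the second it equals $d'$. So $(C^{[0,2]},b')$ is a finite-dimensional acyclic twisted sum. The inclusions of $(C^{[0,1]},b)$ into it and into $(C,b)$ show that it has the same element $\sigma$. By \eqref{eq:Milnor} and \eqref{eq:UV},
$$
\Phi(\e)-\log\tau(C^{[0,2]},b')\quad\text{is local.}
$$

Write $b'b'^{*}+b'^{*}b'=1+K$. Then $K$ vanishes on $C^{[2,\infty)}$, so $K=K\chi_{1}(\Delta)$ for a compactly supported $\chi_{1}$ equal to $1$ on $[0,2]$. When we expand this product, each term is a product of natural operators with at least one factor $f'$, $f'^{*}$ or $\psi(\Delta)$, where $\psi$ is smooth of compact support. Hence $K\in\cS$. Moreover $1+K\geq c>0$ uniformly in $\e$. This holds on $C^{[0,1]}$ by \eqref{eq:gap}, and on $C^{(1,\infty)}$ because $\nu w(\nu)$ is bounded below for $\nu\geq1$. By Proposition~\ref{prop:local}\,(3),
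$$
\log\tau(C^{[0,2]},b')=\sum_{q}(-1)^{q}q\log\det(1+K|_{C^{q}})
$$
is local. We conclude that
\begin{equation}\label{eq:Phi}
\Phi(\e)\sim\sum_{j\geq0}\e^{j-m}\int_{M}a_{j}\,dv
\end{equation}
for curvature polynomials $a_{j}$ of weight $j$, which we may take to be real.

\emph{(Step 4) The expansion is exact.}
The map $\e^{N}$ identifies $(C,d_{\e})$ with the fixed twisted sum $(C,d)$ endowed with the norm $\|\e^{N}\cdot\|$. For a summand of type (M), this only rescales each $C_{a}^{q}$, so the logarithm of its Quillen metric is affine in $\log\e$. For a summand of type (Z), we use the variation formula of Ray-Singer (\cite{RS}, \cite[Part III, Sect.~1]{BGS}), which does not need a K\"ahler condition:
\begin{equation}\label{eq:anomaly}
\e\frac{d}{d\e}\log\|\cdot\|_{Q}^{2}
=2\times\left(\text{coefficient of }t^{0}\text{ in }\sum_{q}(-1)^{q}\Tr[Ne^{-t\Delta_{q,\e}}]\text{ as }t\to0\right).
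\end{equation}
In the coordinates of Lemma~\ref{lem:heat}, the principal symbol of $\Delta_{\e}$ at $v=0$ is independent of $\e$, and the jets of its coefficients at $v=0$ are polynomials in $\e$. A heat coefficient is a polynomial in finitely many of these jets. So the right hand side of \eqref{eq:anomaly} is $\e^{-m}$ times a polynomial in $\e$ of degree at most some $\ell\geq m$, independent of the geometry. Consequently
$$
\Phi(\e)=\sum_{j=0}^{\ell}\gamma_{j}\e^{j-m}+\gamma\log\e
$$
for some numbers $\gamma_{j},\gamma$. Comparison with \eqref{eq:Phi} gives $\gamma=0$ and $\gamma_{j}=\int_{M}a_{j}\,dv$. Setting $\e=1$ proves the theorem with $\cP=\sum_{j\leq\ell}a_{j}$.
\qed

\section{The Penrose transform and Quillen metrics}\label{sect:4}

\subsection{Set up}
Let $M$ be as in Theorem~\ref{thm:general}, so that $m=4n$. We take $F={\bf P}^{1}$ and $G={\rm Sp}(1){\rm Sp}(n)\times{\rm U}({\rm rk}\,E)$. For odd $k$, we replace the first factor by ${\rm Sp}(1)\times{\rm Sp}(n)$. Write $T^{*}M\otimes{\bf C}=S_{+}\otimes S_{-}$, where $S_{+}$ and $S_{-}$ are the locally defined bundles of ranks $2$ and $2n$.

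A point of $Z$ over $x$ is a complex structure on $T_{x}M$. Let $\Lambda^{a,b}$ be the horizontal forms of type $(a,b)$. Along a fibre,
$$
\Lambda^{1,0}=\cO(-1)\otimes S_{-}\subset S_{+}\otimes S_{-},
\qquad
\Lambda^{0,1}=\cO(1)\otimes S_{-}.
$$
The resulting almost complex structure on $Z$ is integrable, and the induced connection on $\cO(k)$ has curvature of type $(1,1)$ \cite{AHS}, \cite{Sa82}. For any $n$, an instanton is a Hermitian bundle $E$ with unitary connection such that $\pi^{*}E$ has curvature of type $(1,1)$.

Let $N$ be the horizontal degree of forms on $Z$. The exterior covariant derivative on $Z$ is the sum of the fibrewise derivative, the horizontal derivative $\sum e^{a}\wedge\nabla_{e_{a}}$, and the contraction with the curvature of the fibration \cite[Sect.~10.1]{BGV}. The projections onto types are equivariant bundle maps on $F$ which preserve $N$. Hence
$$
\bar\partial=\partial_{0}+\partial_{1}+\partial_{2},
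$$
where $\partial_{j}$ is natural of weight $j$ and raises $N$ by $j$. This holds for both $C=A^{0,\bullet}(Z,E(k))$ and $C=A^{1,\bullet}(Z)$. The Laplacian of $\e^{N}\bar\partial\e^{-N}$ is conjugate to the Dolbeault Laplacian of $g_{\e}$. So both complexes are admissible of type (Z).

\subsection{The transferred complex}
Let $B$ be the space of sections of the bundle on $M$ formed by the fibrewise $\partial_{0}$-harmonic forms. Hodge theory on $F$ gives the inclusion $i$, the projection $p$, and $\kappa=\partial_{0}^{*}(\partial_{0}\partial_{0}^{*}+\partial_{0}^{*}\partial_{0})^{-1}(1-ip)$. These are natural of weight $0$ and preserve $N$. Apply Lemma~\ref{lem:HPL} with $d_{0}=\partial_{0}$, $b_{0}=0$ and $f=\partial_{1}+\partial_{2}$. We get a differential $b$ on $B$ and homotopy inverse maps
$$
I\colon(B,b)\to(C,\bar\partial),\qquad J\colon(C,\bar\partial)\to(B,b).
$$
All these maps and the homotopy are graded natural operators. They are also defined when $M$ is not compact. We take the induced isomorphism on cohomology as our normalization of the \emph{Penrose transform}. The component of $J$ with values in horizontal degree $0$ is that of $p$. On cocycles it is therefore the restriction of cohomology classes to the fibres.

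\begin{lemma}\label{lem:symbol}
On flat ${\bf R}^{m}$, the complex $(B,b)$ restricted to constant multiples of $e^{\sqrt{-1}\langle\xi,x\rangle}$ is exact for every real $\xi\neq0$.
\end{lemma}

\begin{proof}
Through $I$ and $J$, it is homotopy equivalent to the complex on $F$ with differential $\partial_{0}+\sqrt{-1}\,\xi^{0,1}\wedge$. Filter this complex by vertical degree. On the associated graded complex the differential is $\sqrt{-1}\,\xi^{0,1}\wedge$. It is exact, because $\xi^{0,1}$ vanishes nowhere on $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $C=A^{0,\bullet}(Z,E(k))$ and write $\cB_{k}(E)$ for $(B,b)$. In horizontal degree $j$, the operator $\partial_{0}$ is the Dolbeault operator of $\cO(k+j)\otimes\Lambda^{j}S_{-}\otimes E$ on ${\bf P}^{1}$. Hence $\cB_{k}^{q}(E)$ is the space of sections of
$$
\begin{cases}
{\rm Sym}^{k+q}S_{+}\otimes\Lambda^{q}S_{-}\otimes E&(q\geq-k),\ \text{with }N=q,\\
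{\rm Sym}^{-k-q-1}S_{+}\otimes\Lambda^{q-1}S_{-}\otimes E&(q<-k),\ \text{with }N=q-1.
\end{cases}
$$
As $b$ is graded, it has weight $2$ from degree $-k-1$ to degree $-k$, and weight $1$ elsewhere. By Lemma~\ref{lem:symbol}, $\cB_{k}(E)$ is admissible of type (M), for any choice of invariant metrics.

The mapping cone of $I$ is a twisted sum of $C$ and $\cB_{k}(E)[1]$. Since $I$ is a homotopy equivalence in the additive category of graded natural operators, the cone has a graded natural contraction. Its element $\sigma\in\lambda(C)\otimes\lambda(\cB_{k}(E))^{-1}$ is the determinant of the map induced by $I$. So the result follows from Theorem~\ref{thm:comparison}.
\qed

\begin{remark}
For $k\geq0$ we have $b=p\partial_{1}i$. This is $\nabla$ followed by the symmetric product on $S_{+}$ and the exterior product on $S_{-}$, which is Salamon's differential. For the invariant metrics used in \cite{KW}, $\log\tau(\cB_{k}(E))$ is the quaternionic analytic torsion.
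\end{remark}

\subsection{Proof of Theorem~\ref{thm:scalar}}
For $n=1$ and $k=-2$, the complex $\cB_{k}(E)$ is a single natural operator $b\colon A^{0}(M,E)\to A^{0}(M,E)$ of weight $2$, placed in degrees $1$ and $2$. By invariant theory and Lemma~\ref{lem:symbol}, $b=c(\nabla^{*}\nabla+\alpha\scal)$ with universal constants $c\neq0$ and $\alpha$. We rescale the trivialization in degree $2$, together with its metric, so that $c=1$.

For an open set $U\subset M$, restriction to the fibres maps $H^{1}(\pi^{-1}U,E(-2))$ onto $\ker b|_{U}$. By \cite{Hi}, the image of this map is $\ker L_{E}|_{U}$. Taking for $U$ a small ball in $S^{4}$ and for $E$ a trivial bundle gives $\alpha=1/6$.

Thus $b=L_{E}$ and $\tau(\cB_{-2}(E))=\detp(L_{E}^{2})=(\detp|L_{E}|)^{2}$. The element of $\lambda(\cB_{-2}(E))$ defined by $\ker L_{E}\cong{\rm coker}\,L_{E}$ has $L^{2}$-norm one. Now apply Theorem~\ref{thm:general}.
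\qed

\section{BCOV torsion for twistor spaces}\label{sect:5}

In this section $n=1$. We write $A^{q}$ for the complex $q$-forms on $M$, and $A^{\pm}$ for the self-dual and anti-self-dual $2$-forms.

\subsection{The Penrose transform of $\Omega^{1}_{Z}$}
The next lemma is a chain level form of a computation of Eastwood-Singer \cite{ES}.

\begin{lemma}\label{lem:Paneitz}
For $C=A^{1,\bullet}(Z)$, the complex $(B,b)$ is isomorphic to
$$
A^{0}\oplus A^{-}\to A^{3},\qquad(u,\beta)\mapsto Qu+d\beta,
$$
placed in degrees $1$ and $2$. Here $Q$ is natural of weight $3$ and $dQu=(Pu)\,dv$.
\end{lemma}

\begin{proof}
\emph{(Step 1)}
In horizontal degree $j$, the operator $\partial_{0}$ is the Dolbeault differential of the two-term complex of holomorphic bundles
$$
\theta\colon\Lambda^{1,j-1}\to K_{{\bf P}^{1}}\otimes\Lambda^{0,j}
$$
on ${\bf P}^{1}$, placed in degrees $j-1$ and $j$. The map $\theta$ is the derivation extending the second fundamental form of $\cO(-1)\otimes S_{-}\subset S_{+}\otimes S_{-}$. We compute the cohomology for each $j$.
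\begin{itemize}
\item For $j=0$, it is $H^{1}(K_{{\bf P}^{1}})={\bf C}$, in degree $1$.
\item For $j=1$, it vanishes, since $\theta$ is an isomorphism.
\item For $j=2$, $\theta$ is onto and its kernel is the trivial bundle of anti-self-dual forms. These give the cohomology, in degree $1$.
\item For $j=3$, it is $H^{0}(\Lambda^{1,2})=H^{0}(\cO(1)\otimes S_{-})=\Lambda^{3}T_{x}^{*}M\otimes{\bf C}$, in degree $2$.
\end{itemize}
The component of $b$ on $A^{-}$ is $p\partial_{1}i=d$, since pull-back commutes with $d$. The component $Q$ on $A^{0}$ has weight $3$. By invariant theory for ${\rm SO}(4)$ and the Bianchi identity,
$$
Qu=*\left(a_{1}\,d\Delta u+a_{2}\,{\rm Ric}(du)+a_{3}\,\scal\,du+a_{4}\,u\,d\scal\right)
$$
with universal constants $a_{i}$. Lemma~\ref{lem:symbol} gives $a_{1}\neq0$, and we rescale $u$ so that $a_{1}=-1$. Then $dQu=(Pu+P_{1}u)\,dv$, where
$$
P_{1}u=d^{*}\left(a_{2}'\,{\rm Ric}(du)+a_{3}'\,\scal\,du+a_{4}'\,u\,d\scal\right)
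$$
with universal constants $a_{i}'$.

\emph{(Step 2)}
Let $g_{0}$ be the flat metric on a ball and let $u$ be a polynomial of degree at most $2$. Then $(u,0)$ is a cocycle for $g_{0}$. So $\varphi=I(u,0)$ is a $\bar\partial$-closed $(1,1)$-form whose fibre integral is a fixed non-zero multiple of $u$. The complex manifold $Z$ and the map $\pi$ are the same for $g=e^{2h}g_{0}$. Applying the map $J$ of the metric $g$ to $\varphi$, we get a cocycle $(u,\beta)$ for $g$ with the same $u$. Hence $dQu=0$ for $g$.

Also $Pu=e^{-4h}\Delta_{g_{0}}^{2}u=0$ by the conformal covariance of $P$. Thus $P_{1}$ is an operator of order at most $2$ which kills all polynomials of degree at most $2$. So $P_{1}=0$ for every conformally flat metric. The Ricci tensor of such a metric at a point is arbitrary, which gives $a_{2}'=a_{3}'=0$. Its scalar curvature need not be constant, which gives $a_{4}'=0$.
\end{proof}

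\subsection{Proof of Theorem~\ref{thm:BCOV}}
Consider the following admissible complexes of type (M), graded by the degree of forms:
$$
\begin{array}{lll}
B^{+}\colon&A^{0}\to A^{1}\to A^{+}&\text{in degrees }0,1,2,\\
B^{-}\colon&A^{-}\to A^{3}\to A^{4}&\text{in degrees }1,2,3,\\
B^{P}\colon&A^{0}\to A^{4},\quad u\mapsto(Pu)\,dv&\text{in degrees }1,2.
\end{array}
$$
Since $(d^{\pm})^{*}d^{\pm}=\frac12d^{*}d$ on $A^{1}$, we have
\begin{equation}\label{eq:three}
\tau(B^{+})=\tau(B^{-})=\tau_{1/2}(M),\qquad\tau(B^{P})=(\detp|P|)^{2}.
\end{equation}
Let $B'$ be the complex $A^{0}\oplus A^{-}\to A^{4}\oplus A^{3}\to A^{4}$ in degrees $1,2,3$ with differentials
$$
(u,\beta)\mapsto(dQu,\,Qu+d\beta),\qquad(\omega,\gamma)\mapsto d\gamma-\omega.
$$
By Lemma~\ref{lem:Paneitz}, it is a twisted sum of $B^{-}$ and $B^{P}$. The substitution $\omega\mapsto\omega-d\gamma$ splits it as the direct sum of the complex of that lemma and a contractible complex $A^{4}\to A^{4}$. So there is a graded natural homotopy equivalence $B'\to A^{1,\bullet}(Z)$. Its cone is a twisted sum of three admissible complexes. By Theorem~\ref{thm:comparison}, the induced isomorphism
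$$
\lambda(\Omega_{Z}^{1})\cong\lambda(B^{-})\otimes\lambda(B^{P})
$$
preserves Quillen metrics up to the exponential of the integral of a curvature polynomial. Since $\cB_{0}=B^{+}$, Theorem~\ref{thm:general} gives the same for $\lambda(\cO_{Z})\cong\lambda(B^{+})$.

On any Hermitian threefold, the conjugate Hodge star intertwines the Dolbeault Laplacians in bidegrees $(p,q)$ and $(3-p,3-q)$. Hence $\tau(Z,\Omega_{Z}^{3-p})=\tau(Z,\Omega_{Z}^{p})$, and
$$
T_{\rm BCOV}(Z)=\tau(Z,\Omega_{Z}^{1})\,\tau(Z,\cO_{Z})^{-3}.
$$
Using the two isomorphisms above, define
\begin{equation}\label{eq:reg}
\mathcal R=
\frac{\|\cdot\|^{2}_{L^{2},\,\lambda(B^{-})\otimes\lambda(B^{P})\otimes\lambda(B^{+})^{-3}}}
{\|\cdot\|^{2}_{L^{2},\,\lambda(\Omega_{Z}^{1})\otimes\lambda(\cO_{Z})^{-3}}}.
\end{equation}
The theorem now follows from \eqref{eq:three}.
\qed

\section{Einstein four-manifolds}\label{sect:6}

\subsection{The local term}
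Let $n=1$, and let $R^{E}$ be the curvature of $E$. Since $-1\in{\rm SO}(4)$, scalar curvature polynomials have even weight. Modulo divergences, those of weight $4$ on anti-self-dual manifolds with instantons are spanned by $\scal^{2}$, $|{\rm Ric}|^{2}$, $|W^{-}|^{2}$, $|R^{E}|^{2}$ and $|\Tr R^{E}|^{2}$. By Chern-Weil theory, the scale invariant part of $\int_{M}\cP_{k}\,dv$ is therefore a universal linear combination of $\int_{M}\scal^{2}dv$, the Euler number, the signature ${\rm sign}(M)$, $c_{2}(E)$ and $c_{1}(E)^{2}$. For Einstein metrics the whole integral simplifies.

\begin{proposition}\label{prop:Einstein}
There are real polynomials $p_{0},\dots,p_{3}$, depending only on the data fixed in Theorem~\ref{thm:general}, such that for every closed anti-self-dual Einstein four-manifold with an instanton,
$$
\int_{M}\cP_{k}\,dv=p_{0}(\scal){\rm Vol}(M)+p_{1}(\scal)\,{\rm sign}(M)+\int_{M}\left\{p_{2}(\scal)c_{2}(E)+p_{3}(\scal)c_{1}(E)^{2}\right\}.
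$$
\end{proposition}

\begin{proof}
The curvature jets are polynomials in the constant $\scal$ and in $\nabla^{i}W^{-}$, $\nabla^{i}R^{E}$. Define the \emph{reduced weight} of a monomial by ignoring its factors $\scal$. Scalar invariants have even reduced weight, and none has reduced weight $2$. Those of reduced weight $4$ are, modulo divergences and powers of $\scal$, the three Chern-Weil densities in the statement. It is thus enough to bound the reduced weight by $5$. This is clear for the part of $\cP_{k}$ of weight $4$. By Step 4 of Section~\ref{sect:3}, the integrals of the other parts are multiples of the homogeneous parts of \eqref{eq:anomaly}. So it suffices to bound the reduced weight of the density in \eqref{eq:anomaly} at $\e=1$.

Write $D=\bar\partial+\bar\partial^{*}$ using normal coordinates $v$ and the radial gauge on $M$, and a local coordinate $z$ and unitary frames on $F$. Assign the \emph{order} $i$ to an $i$-th derivative of a first order coefficient of $D$, and the order $i+1$ to an $i$-th derivative of its zeroth order coefficient. Since $\dim_{\bf R}Z=6$, the density is a polynomial in these derivatives, homogeneous of order $6$ \cite[Chap.~1]{Gi}.

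The curvature of $S_{+}$ is $\scal$ times a parallel tensor. Hence $\partial_{2}$ is $\scal$ times a term of weight $0$, and the $i$-th derivatives of the connection form of $S_{+}$ are divisible by $\scal$ and have reduced weight at most $i-1$. Only this part of the connection moves the points of $F$, so only this part enters the first order coefficients. The $i$-th derivatives of the frame and of the remaining connection forms have weights $i$ and $i+1$, equal to their orders. It follows that reduced weight never exceeds order.

It also follows that the part of the density of reduced weight $6$ is obtained by freezing $z$, setting $\scal=0$, and deleting the zeroth order terms of weight $0$. This turns $D$ into a graded tensor sum $D_{\bf C}\widehat\otimes1+1\widehat\otimes D'$, where $D_{\bf C}$ is the Dolbeault-Dirac operator of flat ${\bf C}$ and $N$ acts only on the second factor. The pointwise supertrace of the heat kernel of $D_{\bf C}^{2}$ is zero. So the part of reduced weight $6$ vanishes.
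\end{proof}

\subsection{Proof of Corollary~\ref{cor:appl}}
(1) Here $L_{E}=\Delta$ for the trivial line bundle $E$, and $\partial_{2}=0$. The constant sections of $\cB_{-2}$ in degrees $1$ and $2$ are mapped by $i$ to parallel, fibrewise harmonic forms. So $I=i$ on them, and their images are harmonic on $Z$. The squared norms of these images are universal multiples of ${\rm Vol}(M)$. Hence the element in Theorem~\ref{thm:scalar} has a universal $L^{2}$-norm. The local term is constant by Proposition~\ref{prop:Einstein}.

(2) For the unit sphere, $Z={\bf P}^{3}$ with a Fubini-Study metric, and $L_{E}>0$. By \cite{ADHM}, $\pi^{*}E$ is the cohomology of a monad
$$
\cO(-1)^{c}\to\cO^{2c+r}\to\cO(1)^{c}.
$$
Give its three terms their standard metrics. Let $\widetilde{\rm ch}$ be the sum of the Bott-Chern classes of the two short exact sequences of the monad, with signs such that
$$
-dd^{c}\widetilde{\rm ch}={\rm ch}(\pi^{*}E)+c\,{\rm ch}(\cO(-1))+c\,{\rm ch}(\cO(1))-(2c+r).
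$$
After twisting by $\cO(-2)$, all bundles in these sequences are acyclic. The formula of Bismut-Gillet-Soul\'e \cite{BGS} for exact sequences on a K\"ahler manifold gives
$$
\log\frac{\tau(E(-2))\,\tau(\cO(-3))^{c}\,\tau(\cO(-1))^{c}}{\tau(\cO(-2))^{2c+r}}
=\int_{{\bf P}^{3}}{\rm Td}({\bf P}^{3})\,{\rm ch}(\cO(-2))\,\widetilde{\rm ch}.
$$
The torsions of the three line bundles are absolute constants. Theorem~\ref{thm:scalar} and Proposition~\ref{prop:Einstein} complete the proof.
\qed

\begin{remark}
Let $Y=S/\theta$ be a Ricci-flat Enriques surface of volume one. Its twistor space $(S\times{\bf P}^{1})/{\bf Z}_{2}$ resembles a Borcea-Voisin threefold, with the twistor line in place of the elliptic curve. Apply Theorem~\ref{thm:scalar} to the trivial bundle and to the flat bundle $K_{Y}$. The local terms cancel, and the argument for (1) gives
$$
\frac{\tau(Z,K_{Y}(-2))}{\tau(Z,\cO(-2))}=C\left(\frac{\det\Delta^{-}}{\detp\Delta^{+}}\right)^{2}.
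$$
By \cite{Y04}, the right hand side is a constant multiple of $\|\Phi(Y)\|^{-1/2}$, where $\Phi$ is the Borcherds $\Phi$-function.
\end{remark}

We end with the problem left open above.

\begin{question}
What are the five coefficients in the scale invariant part of $\int_{M}\cP_{k}\,dv$? Can they be expressed through the Gillet-Soul\'e $R$-genus of the vertical tangent bundle of $Z$?
\end{question}

\end{document}
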